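# Termination of sharbly reduction for $SL_4(\mathbb Z)$, and reducing points in Voronoi cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma\subset SL_n(\mathbb Z)$ be torsion-free of finite index, with cohomological dimension $\nu$. Gunnells gave an algorithm for the Hecke action on $H^{\nu-1}(\Gamma;\mathbb Z)$ for $n\le 4$, whose termination has been known only experimentally. We prove that it terminates when each reducing point is a shortest one among the vertices of the relevant Voronoi cone. In fact every pass multiplies the norm of a cycle by at most $8/9$. We also settle his conjecture that this cone contains a reducing point among its vertices in every dimension: it is true for $n\le 6$ and false for all $n\ge 8$.

## 1. Introduction

**1.1.** Let $\Gamma\subset SL_n(\mathbb Z)$ be a torsion-free subgroup of finite index, and let $\nu=n(n-1)/2$. The Hecke operators on $H^\nu(\Gamma;\mathbb Z)$ can be computed by the method of Ash and Rudolph [3]. Given a modular symbol of determinant greater than one, one finds an auxiliary vector, called a *reducing point*, and uses it to write the symbol as a sum of symbols of smaller determinant.

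For $n=4$ the cuspidal cohomology lies below degree $\nu=6$, and one needs $H^5$. Gunnells [9] introduced an algorithm for this degree. A class in $H^{\nu-1}$ is represented by a cycle $\xi$ of *$1$-sharblies*, which are $(n+1)$-tuples of vectors. The *norm* $\|\xi\|$ is the largest absolute value of an $n\times n$ determinant occurring in $\xi$. One pass of the algorithm applies the Ash–Rudolph step to all faces of $\xi$ at once and returns a homologous cycle $\xi'$. The passes are repeated until the norm is at most one. This algorithm underlies the computations of Ash, Gunnells and McConnell for $SL_4(\mathbb Z)$ that begin with [2], and it has been adapted to other groups [11].

It rests on three conjectural statements from [9].

- For $n\le4$, and with reducing points found by Voronoi or LLL reduction, one should have $\|\xi'\|<\|\xi\|$ whenever $\|\xi\|>1$ [9, §1.5 and §4]. To our knowledge this has been supported only by experiment.
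- A reducing point should occur among the vertices of any top-dimensional Voronoi cone containing the barycenter of the symbol [9, Conjecture 3.5]. This was conjectured for all $n$, and proved in [9] for $n\le 3$ and for diagonal barycenters.
- A reducing point should also be obtainable from an LLL-reduced basis [9, Conjecture 3.9]. Doud and Ricks [7] proved this for $n\le5$ and disproved it for $n\ge6$.

Other procedures for computing the same Hecke operators are known to terminate; see the survey [10]. They do not bear on the first statement.

**1.2.** We treat the first two statements. In Definition 2.3 we single out the *short* reducing points by two explicit inequalities. Our results are as follows.

- For $n\le4$, the Voronoi cone always has a short reducing point among its vertices (Theorem 3.1).
- For $n\le4$, any pass made with short reducing points satisfies $\|\xi'\|\le\frac89\|\xi\|$. Hence the algorithm stops after at most $\lceil 6\log_2\|\xi\|\rceil$ passes (Theorem 4.1).
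- Conjecture 3.5 of [9] is true for $n\le6$ and false for every $n\ge8$. In each dimension it has only finitely many exceptions modulo $GL_n(\mathbb Z)$ (Theorem 5.1).

We make no claim about passes that use reducing points that are not short, and we do not decide Conjecture 3.5 for $n=7$.

**1.3.** The difficulty is already visible for $n=2$. Let $[v_0,v_1,v_2]$ be a $1$-sharbly of norm $D$. Its vectors satisfy $d_0v_0+d_1v_1+d_2v_2=0$, where $\pm d_i$ is the determinant of the edge opposite $v_i$. Suppose that two edges have reducing points
$$w_0=av_1+bv_2,\qquad w_1=cv_0+ev_2 .$$
The pass creates the new edge $[w_0,w_1]$, whose determinant is
$$\pm(d_0\,ae+d_1\,bc-d_2\,ac).$$
The two points cannot be adapted to each other, because each edge is shared with other sharblies of the cycle. A reducing point is only required to have coefficients of absolute value less than $1$, which bounds the new determinant by $3D$. If the coefficients are at most $1/2$ in absolute value, the bound becomes $3D/4$.

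**1.4.** For $n=4$ we must estimate determinants of size up to $5\times5$, and bounds on individual coefficients are not enough. We use two further facts.

First, a face of determinant at least $3$ has a reducing point whose coefficient vector has squared length at most $1/2$. For such faces Hadamard's inequality suffices.

Second, a face of determinant $2$ may have no such point, but the coefficient vectors of all these faces have at most two different supports (Lemma 4.5). The resulting zeros make up for the extra length. This constraint holds however the points are chosen.

## 2. Background

This section fixes notation and recalls the algorithm. We follow [9] for sharblies and [12] for perfect forms.

**2.1.** Let $E$ be the free abelian group on the primitive vectors of $\mathbb Z^n$ taken up to sign. We write $[v_0,\dots,v_p]$ for the wedge product of the corresponding generators of $E$. Let $\partial$ be the antiderivation of $\bigwedge^*E$ that sends each generator to $1$.

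The group $S_k$ of *$k$-sharbly chains* is the quotient of $\bigwedge^{n+k}E$ by the tuples that do not span $\mathbb Q^n$. In particular, a tuple with a repeated entry is zero. The complex $S_*$ resolves the Steinberg module [1], and Borel–Serre duality [5] gives
$$H^{\nu-k}(\Gamma;\mathbb Z)\cong H_k\bigl((S_*)_\Gamma\bigr).$$
By a *cycle* we mean a cycle of $(S_*)_\Gamma$. The stabilizer in $\Gamma$ of a finite spanning set of rational lines is finite, and hence trivial.

**2.2.** A $0$-sharbly $\mathbf v=[v_1,\dots,v_n]$ is called a *modular symbol*. Its norm is $\|\mathbf v\|=|\det(v_1,\dots,v_n)|$. The *faces* of a $1$-sharbly $\mathbf u=[v_0,\dots,v_n]$ are the symbols $\mathbf u^{(i)}$ obtained by deleting $v_i$, and $\|\mathbf u\|=\max_i\|\mathbf u^{(i)}\|$. The norm of a chain is the largest norm of a sharbly occurring in it. An object of norm at most $1$ is *reduced*.

Suppose $\|\mathbf v\|>1$. For $x=\sum t_jv_j$, put
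$$|x|_{\mathbf v}^2=\sum t_j^2 .$$
A *reducing point* for $\mathbf v$ (a *candidate* in [9]) is a nonzero $x\in\mathbb Z^n$ with $|t_j|<1$ for all $j$. Every nonzero class of $\mathbb Z^n/\sum\mathbb Zv_j$ contains a reducing point, and the zero class contains none.

**2.3. Definition.** A reducing point $w=\sum t_jv_j$ is *short* if it is primitive and

1. $|t_j|\le 1/2$ for all $j$, and
2. $|w|^2_{\mathbf v}\le 1/2$ in case $\|\mathbf v\|\ge3$.

The use of lattice reduction to find small reducing points goes back at least to [8] and [9].

**2.4.** Let $P$ be a positive-definite quadratic form with minimum $1$ on $\mathbb Z^n\smallsetminus\{0\}$. We write $P(x,y)$ for the associated bilinear form. The form is *perfect* if it is determined by the equations $P(r)=1$, where $r$ runs over its minimal vectors. In that case the matrices $rr^t$ span a top-dimensional *Voronoi cone* $\sigma(P)$, and we call the minimal vectors the *vertices* of this cone.

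We use three results of Voronoi [13]; see also [12, Ch. 7].

- The cones $\sigma(P)$ cover the positive-definite matrices.
- They are finite in number modulo $GL_n(\mathbb Z)$.
- The minimal vectors of any positive-definite form are among the minimal vectors of some perfect form.

The *barycenter* of a modular symbol is $b(\mathbf v)=\sum v_jv_j^t$.

**2.5.** We now describe one pass. For each nonreduced symbol $\mathbf v$, choose a primitive reducing point $w(\mathbf v)$. We require that, up to sign, it depend only on the set of lines in $\mathbf v$ and satisfy $w(\gamma\mathbf v)=\gamma w(\mathbf v)$ for $\gamma\in\Gamma$. Since stabilizers are trivial, this amounts to one arbitrary choice in each orbit.

Let $\mathbf u=[v_0,\dots,v_n]$ be a nonreduced $1$-sharbly, and put
$$J=\{i : \|\mathbf u^{(i)}\|>1\}.$$
Fix any $k\in J$. Set $w_i=w(\mathbf u^{(i)})$ for $i\in J$, and set $w_i=v_k$ for $i\notin J$. For $I\subset\{0,\dots,n\}$, let $\mathbf u_I$ be obtained from $\mathbf u$ by replacing $v_i$ with $w_i$ for all $i\in I$. The pass makes the substitution
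$$\mathbf u\longmapsto-\sum_{|I|\ge2}(-1)^{|I|}\,\mathbf u_I ,\tag{1}$$
and it leaves reduced sharblies unchanged.

When no face is reduced, (1) is the cross-polytope relation of [9, §4]. The convention $w_i=v_k$ lets the same formula cover the degenerate relations used when some faces are reduced. Note that $\mathbf u_I$ contains $v_k$ twice, and so vanishes, unless
$$I\subset J,\qquad\text{or}\qquad k\in I\ \text{ and }\ |I\smallsetminus J|=1.\tag{2}$$
For $n=3$ this leaves $11$, $8$, $5$ or $3$ terms, as in [11, (3.4)–(3.7)].

**2.6. Proposition** [9, §4]. *A pass takes a cycle $\xi$ to a homologous cycle $\xi'$.*

*Proof.* We include the argument to confirm our conventions. In $\bigwedge^*E$, put
$$\Omega=([v_0]-[w_0])\wedge\dots\wedge([v_n]-[w_n])=\sum_I(-1)^{|I|}\mathbf u_I .$$
Each factor is killed by $\partial$, so $\Omega=\partial([v_0]\wedge\Omega)$ is a boundary.

Define a $\Gamma$-map $\eta\colon S_0\to S_1$ by $\eta(\mathbf v)=[w(\mathbf v)]\wedge\mathbf v$ if $\mathbf v$ is nonreduced, and $\eta(\mathbf v)=0$ otherwise. Then $\sum_i\mathbf u_{\{i\}}=\eta(\partial\mathbf u)$. So $\mathbf u$ differs from its image under (1) by $\eta(\partial\mathbf u)$ plus a boundary. For reduced $\mathbf u$ we have $\eta(\partial\mathbf u)=0$. Hence $\xi-\xi'$ equals $\eta(\partial\xi)$ plus a boundary, and $\partial\xi=0$ in $(S_0)_\Gamma$. ∎

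## 3. Short Reducing Points

The goal of this section is to show that Voronoi reduction supplies short reducing points.

**3.1. Theorem.** *Let $n\le4$, let $\|\mathbf v\|>1$, and let $\sigma$ be any top-dimensional Voronoi cone containing $b(\mathbf v)$. Then some vertex of $\sigma$ is a reducing point that minimizes $|\cdot|_{\mathbf v}$ among all reducing points. Every such minimizer is short.*

We begin with the second assertion.

**3.2. Lemma.** *If $n\le4$, then a reducing point $w$ minimizing $|\cdot|_{\mathbf v}$ is short.*

*Proof.* Minimality implies that $w$ is primitive. If $1/2<|t_j|<1$ for some $j$, then one of $w\pm v_j$ is a shorter reducing point. This proves condition 1.

Now let $\|\mathbf v\|\ge3$. The coordinates $t_j$ embed $G=\mathbb Z^n/\sum\mathbb Zv_j$ in $(\mathbb R/\mathbb Z)^n$. For $g\in G$, let $N(g)$ be the sum of the squared distances from its coordinates to $\mathbb Z$. We need $g\ne0$ with $N(g)\le1/2$. The group $G$ has a subgroup of one of three kinds.

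*Cyclic of odd prime order $p$.* On the nonzero elements, the mean contribution of each coordinate is either $0$ or
$$\frac{2}{p-1}\sum_{a=1}^{(p-1)/2}\frac{a^2}{p^2}=\frac{p+1}{12p}\le\frac19 .$$
So some $g\neq0$ has $N(g)\le4/9$.

*Isomorphic to $(\mathbb Z/2)^2$.* Each coordinate is nonzero on at most two of the three nonzero elements. So one of these elements has at most $\lfloor 8/3\rfloor=2$ nonzero coordinates, and it has $N\le1/2$.

*Cyclic of order $4$, with generator $g$.* If at most two coordinates of $g$ have order $4$, then $N(2g)\le1/2$. Otherwise $N(g)\le 3/16+1/4<1/2$. ∎

The next lemma holds in every dimension. It compares the vertices of the cone with all other lattice points.

**3.3. Lemma.** *Suppose $b(\mathbf v)\in\sigma(P)$, and put $\Lambda=\sum_jP(v_j)$.*

1. *Some vertex $r$ of $\sigma(P)$ satisfies $|r|^2_{\mathbf v}\le n/\Lambda$.*
2. *Every nonzero $x\in\mathbb Z^n$ that is not a vertex satisfies $|x|^2_{\mathbf v}\ge4/\Lambda$.*

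*Proof.* Write $b(\mathbf v)=\sum\lambda_r\,rr^t$, where $r$ runs over the vertices and $\lambda_r\ge0$. Then every quadratic form $f$ satisfies
$$\sum_jf(v_j)=\sum_r\lambda_rf(r).\tag{3}$$
Taking $f=P$ gives $\sum\lambda_r=\Lambda$. Taking $f=|\cdot|^2_{\mathbf v}$ gives $\sum\lambda_r|r|^2_{\mathbf v}=n$. The first statement follows.

Now let $x=\sum t_jv_j$ be as in the second statement. For each vertex $r$, the vectors $x\pm r$ are nonzero, so $P(x\pm r)\ge1=P(r)$. Therefore $|P(x,r)|\le P(x)/2$. By the Cauchy–Schwarz inequality, followed by (3) for $f=P(x,\cdot)^2$,
$$P(x)^2=\Bigl(\sum_jt_jP(x,v_j)\Bigr)^2\le|x|^2_{\mathbf v}\sum_r\lambda_rP(x,r)^2\le|x|^2_{\mathbf v}\,\frac{\Lambda P(x)^2}{4}.\qquad∎$$

*Proof of Theorem 3.1.* Write $\sigma=\sigma(P)$, and note that $\Lambda\ge n$. Let $x$ be a minimizing reducing point, and put $\mu=|x|^2_{\mathbf v}$. By Lemma 3.2 we have $\mu\le n/4\le1$. Let $r$ be the vertex given by Lemma 3.3(1).

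Suppose $\mu<1$. If $x$ is a vertex, we are done. If not, then
$$|r|^2_{\mathbf v}\le n/\Lambda\le4/\Lambda\le\mu<1,$$
so $r$ is a minimizing reducing point.

Suppose $\mu=1$. Then $n=4$, and all sixteen points $\frac12\sum\pm v_j$ are integral and are minimizing reducing points. If $\Lambda>4$, then $r$ would be a reducing point of length less than $1$, which is impossible. So $\Lambda=4$. The mean of $P$ over the sixteen points is $\Lambda/4=1$, and hence all of them are vertices. ∎

## 4. Termination

**4.1. Theorem.** *Let $2\le n\le4$, and let $\xi$ be a $1$-sharbly cycle with $\|\xi\|>1$. If $\xi'$ is obtained from $\xi$ by a pass using short reducing points, then*
$$\|\xi'\|\le\tfrac89\|\xi\| .$$
*In particular, the following algorithm returns a reduced cycle homologous to $\xi$ after at most $\lceil6\log_2\|\xi\|\rceil$ passes.*

1. *Select a representative $\mathbf v$ of each $\Gamma$-orbit of nonreduced faces in the cycle, and find a top-dimensional Voronoi cone containing $b(\mathbf v)$.*
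2. *Among the vertices of this cone that are reducing points, let $w(\mathbf v)$ be any one minimizing $|\cdot|_{\mathbf v}$. Extend the choice $\Gamma$-equivariantly.*
3. *Apply (1) to each nonreduced sharbly. If the result is not reduced, return to Step 1.*

**4.2.** We prove the inequality for one sharbly at a time. Keep the notation of §2.5, and put
$$D=\|\mathbf u\|\ge2,\qquad d_j=(-1)^j\det\mathbf u^{(j)},\qquad d=(d_0,\dots,d_n).$$
Then $\sum d_jv_j=0$, and this is the only linear relation among the $v_j$ up to scale.

For $i\in J$, write $w_i=\sum_jt_{ij}v_j$ with $t_{ii}=0$, and let $t_i=(t_{i0},\dots,t_{in})$. We call $i$ *binary* if $|d_i|=2$. Shortness gives the following.

- All entries of $t_i$ have absolute value at most $1/2$.
- If $i$ is binary, then the entries of $t_i$ lie in $\{0,\pm\frac12\}$.
- If $i$ is not binary, then $t_i$ has squared length at most $1/2$.

Consider a face of a nonzero term of (1). It consists of the $w_i$ for $i$ in some set $H\subset J$, together with the $v_j$ for $j$ outside some set $O$, where $|O|=|H|+1$. Let $\Delta$ be its norm.

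**4.3. Lemma.** *The pair $(H,O)$ is of one of the following types.*

- *Type I: $O=H\cup\{m\}$ with $m\notin H$. If $H$ is empty, then $m\notin J$.*
- *Type II: $k\in H$ and $O=(H\smallsetminus\{k\})\cup\{l,m\}$, where $l\notin J$, $m\notin H$ and $l\neq m$.*

*Proof.* Let the face be obtained from $\mathbf u_I$ by deleting position $p$. We use (2).

If $I\subset J$, or if $I\smallsetminus J=\{p\}$, we get type I with $m=p$ and $H=I\smallsetminus\{p\}$. This set is nonempty since $|I|\ge2$.

Otherwise $I\smallsetminus J=\{l\}$ with $l\ne p$, and position $l$ holds $v_k$. If $p=k$, we get type I with $m=l$. If $p\ne k$, we get type II with $m=p$. ∎

**4.4. Lemma.** *Let $M$ be the square matrix whose rows are $d$ and the $t_i$ for $i\in H$, restricted to the columns in $O$. Then $\Delta=|\det M|$.*

*Proof.* Let $A\colon\mathbb R^{n+1}\to\mathbb R^n$ send the standard basis vector $e_j$ to $v_j$. Then
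$$\det(Ax_1,\dots,Ax_n)=\det(d,x_1,\dots,x_n),$$
because both sides are alternating multilinear forms that agree on $n$-tuples of standard basis vectors. Apply this to the $t_i$ with $i\in H$ and the $e_j$ with $j\notin O$. ∎

Next comes the constraint on faces of norm $2$ mentioned in §1.4.

**4.5. Lemma.** *The rows $t_i$ with $i$ binary have at most two different supports. If two different supports $S$ and $S'$ occur, then every $d_j$ is even, and*
$$S\,\triangle\, S'=\{j : d_j/2\text{ is odd}\}.$$

*Proof.* For binary $i$, let $L_i$ be the lattice spanned by the face $\mathbf u^{(i)}$. It has index $2$ in $\mathbb Z^n$ and does not contain $w_i$. We have
$$v_i=-\sum_{j\ne i}(d_j/d_i)\,v_j .$$

Suppose some $d_j$ is odd. Then $v_i\notin L_i$, so $w_i-v_i\in L_i$. Thus the support of $t_i$ is $\{j: d_j\text{ is odd}\}$, which does not depend on $i$.

Suppose every $d_j$ is even. Then $v_i\in L_i$, so $L_i$ is the lattice spanned by all of $v_0,\dots,v_n$. For binary $i$ and $i'$, the difference $w_i-w_{i'}$ lies in this lattice. Hence
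$$2t_i-2t_{i'}=2z+c\cdot(d/2)$$
for some $z\in\mathbb Z^{n+1}$ and $c\in\mathbb R$. The $i$th entry of $d/2$ is $\pm1$, so $c$ is an integer. Modulo $2$, the vectors $2t_i$ therefore lie in a single coset of $\{0,d/2\}$. The support of $t_i$ is the support of $2t_i$ modulo $2$, and both claims follow. ∎

We call two binary indices *partners* if their rows have the same support. We will use three consequences.

- Among any three binary indices, two are partners.
- If $i$ and $i'$ are partners, then both $t_i$ and $t_{i'}$ vanish in columns $i$ and $i'$.
- If $H$ contains three mutual partners, then $\Delta=0$. Indeed, their three rows are supported on at most $n-2\le2$ columns.

We now estimate $\Delta$, starting with the small determinants.

**4.6. Lemma.** *If $|H|\le2$, then $\Delta\le(3D+1)/4$.*

*Proof.* If $H$ is empty, then $\Delta=|d_m|\le1$. Otherwise expand $\det M$ along the row $d$, and recall that $|d_l|\le1$ in type II.

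For $|H|=1$ we obtain $\Delta\le D/2$ in type I and $\Delta\le(D+1)/2$ in type II.

For $|H|=2$ in type I, each cofactor is a single product of two entries, as in §1.3. So $\Delta\le3D/4$.

For $H=\{i,k\}$ in type II, the columns are $i,l,m$, and $t_{ii}=0$. The cofactor of $d_i$ has absolute value at most $1/2$, and the other two have absolute value at most $1/4$. So $\Delta\le D/2+1/4+D/4$. ∎

**4.7. Lemma.** *If $|H|\ge3$ and $D\ge3$, then $\Delta^2\le\frac34D^2+2$.*

*Proof.* We may assume that $H$ does not contain three mutual partners. Let the *size* of a row of $M$ be its squared length. By Hadamard's inequality, $\Delta^2$ is at most the product of the sizes. Let $s$ be the number of binary indices in $H\cap O$. We claim the following bounds, for every $D\ge2$.

| type | $\lvert H\rvert$ | $s$ | size of the row $d$ | product of the other sizes | resulting bound at $D=3$ |
|---|---|---|---|---|---|
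| I | 3 | 0 | $4D^2$ | $1/8$ | $9/2$ |
| I | 3 | 1 | $3D^2+4$ | $3/16$ | $93/16$ |
| I | 3 | 2 | $2D^2+8$ | $9/32$ | $117/16$ |
| I | 3 | 3 | $D^2+12$ | $3/16$ | $63/16$ |
| II | 3 | 0 | $3D^2+1$ | $1/4$ | $7$ |
| II | 3 | 1 | $2D^2+5$ | $3/8$ | $69/8$ |
| II | 3 | 2 | $D^2+9$ | $27/64$ | $243/32$ |
| I | 4 | 0 | $5D^2$ | $1/16$ | $45/16$ |
| I | 4 | 1 | $4D^2+4$ | $1/8$ | $5$ |
| I | 4 | 2 | $3D^2+8$ | $1/4$ | $35/4$ |
| I | 4 | 3 | $2D^2+12$ | $9/32$ | $135/16$ |
| I | 4 | 4 | $D^2+16$ | $81/256$ | $2025/256$ |

Type II requires $|H|+2\le n+1$, so the list of cases is complete. The bounds for the row $d$ are immediate. For the other rows, recall that a nonbinary row has size at most $1/2$.

*Type I with $|H|=3$.* There are four columns, and each $t_i$ vanishes in its own column. So a binary row has size at most $3/4$. If $s=3$, two of the rows belong to partners, and these have size at most $1/2$ each.

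*Type II with $H=\{i,j,k\}$.* The columns are $i,j,l,m$. Rows $i$ and $j$ have size at most $3/4$, and row $k$ has size at most $1$. This gives the entries for $s\le1$. For $s=2$ there are three possibilities. If $k$ is not binary, the product is at most $9/32$. If $i$ and $j$ are partners, it is at most $1/4$. Otherwise $k$ is a partner of $i$ or $j$, so row $k$ has size at most $3/4$ and the product is at most $27/64$.

*Type I with $|H|=4$.* There are five columns. A binary row has size at most $1$, and size at most $3/4$ if its index has a partner. There is one pair of partners when $s=3$, and there are two pairs when $s=4$.

This proves the claim. Each line of the table gives $\Delta^2\le\alpha D^2+\beta$ with $\alpha\le3/4$ and $9\alpha+\beta\le35/4$. Hence for $D\ge3$,
$$\Delta^2\le\tfrac34(D^2-9)+\tfrac{35}4=\tfrac34D^2+2.\qquad∎$$

It remains to treat norm $2$, where we need the second part of Lemma 4.5.

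**4.8. Lemma.** *If $|H|\ge3$ and $D=2$, then $\Delta\le1$.*

*Proof.* Since $\Delta$ is an integer, it is enough to prove $\Delta^2<4$. Every index in $J$ is binary. We may again assume that $H$ does not contain three mutual partners, so two different supports $S,S'$ occur. By Lemma 4.5, every $d_j$ lies in $\{0,\pm2\}$, and $S\triangle S'=J$.

*Type I with $|H|=3$.* The table gives $\Delta^2\le3$.

*Type II with $H=\{i,j,k\}$.* Here $d_l=0$, so the row $d$ has size at most $12$. If $i$ and $j$ are partners, then $\Delta^2\le12/4=3$. Suppose they are not. Then $k$ is a partner of one of them, and all three rows have size at most $3/4$. If $d_m=0$, then
$$\Delta^2\le8\cdot(3/4)^3=27/8 .$$
If $d_m\ne0$, then $m$ lies in exactly one of $S$ and $S'$. So one of the rows $i,j$ vanishes in column $m$ and has size at most $1/2$. This gives
$$\Delta^2\le12\cdot(1/2)(3/4)^2=27/8 .$$

*Type I with $|H|=4$.* The set $H$ consists of two pairs of partners, $\{i,i'\}$ and $\{j,j'\}$. Their respective supports satisfy $S\subset\{j,j',m\}$ and $S'\subset\{i,i',m\}$. If $m$ is missing from one of the supports, then
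$$\Delta^2\le20\cdot(1/2)^2(3/4)^2=45/16 .$$

Suppose finally that $m\in S\cap S'$. The equation $S\triangle S'=J$ then gives $d_m=0$, $S=\{j,j',m\}$ and $S'=\{i,i',m\}$. The rows $t_i,t_{i'}$ have size $3/4$, and their inner product is an odd multiple of $1/4$. So their Gram determinant is at most $9/16-1/16=1/2$. The same holds for $t_j,t_{j'}$. Grouping the rows of $M$ into these two pairs and the row $d$, we obtain
$$\Delta^2\le16\cdot\tfrac12\cdot\tfrac12=4 .$$
Equality would require the planes spanned by the two pairs to be orthogonal. But $t_i$ and $t_j$ overlap exactly in column $m$, so their inner product is $\pm1/4$. Hence $\Delta^2<4$. ∎

*Proof of Theorem 4.1.* Lemmas 4.6–4.8 show that $\Delta<D$ in all cases. For $D\le9$ this gives $\Delta\le D-1\le\frac89D$. For $D\ge10$ we have
$$\frac{3D+1}4\le\frac89D\qquad\text{and}\qquad\frac34D^2+2\le\Bigl(\frac89D\Bigr)^2,$$
so again $\Delta\le\frac89D$.

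Thus every term of (1) has norm at most $\frac89\|\mathbf u\|$. The sharblies left unchanged have norm $1$, which is less than $\frac89\|\xi\|$. This proves the inequality.

By Theorem 3.1, Step 2 can be carried out and produces short reducing points. By Proposition 2.6, each pass preserves the homology class. The bound on the number of passes follows from $(8/9)^6<1/2$. ∎

**4.9. Remark.** The theorem extends to groups with torsion, such as $\Gamma_0(N)$, if chains have coefficients in $\mathbb Z[1/6]$. The stabilizer of a symbol has order dividing $2^nn!$. Replace $[w(\mathbf v)]$ by its average over the stabilizer, which is an element of $E\otimes\mathbb Z[1/6]$ with boundary $1$. Expand (1) multilinearly. The proof of Proposition 2.6 is unchanged, and each resulting term is built from short reducing points.

**4.10. Example.** The estimate for a single sharbly needs some restriction on $n$. Take $n=7$ and $v_0+\dots+v_7=0$, with $v_1,\dots,v_7$ independent. Identify $\mathbb Z^7$ with the lattice generated by the $v_j$ and $\frac12(v_0+v_1+v_2+v_3)$. Every face has norm $2$.

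Fix a $4\times4$ Hadamard matrix with first row $(1,1,1,1)$. Use its four rows, divided by $2$, as the coefficients of $w_4,\dots,w_7$ on $v_0,\dots,v_3$. Use its last three rows, divided by $2$, as the coefficients of $w_1,w_2,w_3$ on $v_4,\dots,v_7$. All these reducing points are short, but Lemma 4.4 gives $\|[w_1,\dots,w_7]\|=4$.

## 5. Higher Dimensions

We return to the existence of reducing points in Voronoi cones, now for arbitrary $n$.

**5.1. Theorem.** *Let $\|\mathbf v\|>1$, and let $\sigma$ be a top-dimensional Voronoi cone containing $b(\mathbf v)$. Call $(\mathbf v,\sigma)$ exceptional if no vertex of $\sigma$ is a reducing point for $\mathbf v$.*

1. *In an exceptional pair, every $v_j$ is a vertex of $\sigma$. In particular, there are only finitely many exceptional pairs modulo $GL_n(\mathbb Z)$.*
2. *There are no exceptional pairs for $n\le6$.*
3. *Exceptional pairs exist for every $n\ge8$.*

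*Proof of (1) and (2).* Write $\sigma=\sigma(P)$. If some $v_j$ is not a vertex, then $\Lambda>n$. Lemma 3.3(1) then gives a vertex of length less than $1$, which is a reducing point. Finiteness follows from §2.4. This proves (1).

For (2) we use the classification of perfect forms in at most six variables, due to Korkine–Zolotarev and Barnes [4]; see the tables in [6]. Each of these forms is proportional to an even integral form of minimum $2$ or $4$. In our normalization, $P$ therefore takes values in $\frac12\mathbb Z$ on $\mathbb Z^n$. The rest is an averaging argument of a kind that is classical in the study of minimal vectors.

Suppose $(\mathbf v,\sigma)$ is exceptional. Then $P(v_j)=1$ for all $j$, and $P\ge3/2$ at every reducing point. Represent a nonzero class of $\mathbb Z^n/\sum\mathbb Zv_j$ by $\sum c_jv_j$, with $0\le c_j<1$. Choose the $t_j$ independently, with $t_j=c_j$ with probability $1-c_j$ and $t_j=c_j-1$ with probability $c_j$. Every outcome $\sum t_jv_j$ of positive probability is a reducing point. Since each $t_j$ has mean zero, the expected value of $P$ is
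$$\sum_jc_j(1-c_j)\le n/4\le3/2 .$$

So equality holds throughout. This means that $n=6$, that the only nonzero class has all $c_j=1/2$, and that $P=3/2$ at every point $\frac12\sum\pm v_j$. The last condition forces the $v_j$ to be pairwise orthogonal for $P$. Then the $\pm v_j$ are the only minimal vectors, and $P$ is not perfect. This is a contradiction. ∎

**5.2.** For (3) we construct a lattice whose minimal vectors force six of them to be nearly orthogonal. Let $e_1,\dots,e_8$ be the standard basis of $\mathbb R^8$. Let $L$ be the lattice generated by $e_1,\dots,e_7$ and
$$a=\tfrac12(e_1+e_2+e_3+e_7),\qquad a'=\tfrac12(e_4+e_5+e_6+e_7),$$
$$z=\tfrac12(e_1+e_4)+\tfrac14(e_3+e_6-e_7)+e_8 .$$
Put
$$\begin{aligned}
c_{14}&=\tfrac14(e_3+e_6-e_7)+e_8,& c_{15}&=\tfrac14(e_3-e_6+e_7)+e_8,\\
c_{24}&=\tfrac14(-e_3+e_6+e_7)+e_8,& c_{25}&=\tfrac14(-e_3-e_6-e_7)+e_8 .
\end{aligned}$$
Let $R$ be the set consisting of $e_1,\dots,e_7$ and all the vectors
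$$\tfrac12(\pm e_1\pm e_2\pm e_3\pm e_7),\qquad\tfrac12(\pm e_4\pm e_5\pm e_6\pm e_7),\tag{4}$$
$$\pm c_{ij}\pm\tfrac12e_i\pm\tfrac12e_j\qquad(i\in\{1,2\},\ j\in\{4,5\}).\tag{5}$$
We have $R\subset L$. Indeed, up to sign and modulo $e_1,\dots,e_7$, the vectors (4) are $a$ and $a'$, and the vectors (5) are $z$, $z-a$, $z-a'$ and $z-a-a'$.

**5.3. Lemma.** *The form $P_0=x_1^2+\dots+x_7^2+\frac5{16}x_8^2$ has minimum $1$ on $L\smallsetminus\{0\}$, and it takes the value $1$ on $R$.*

*Proof.* The values on $R$ are immediate. Let $x\in L$ be nonzero, and note that $x_8$ is an integer.

If $x_8=0$, then either $x$ has integer coordinates, or at least four of its coordinates lie in $\frac12+\mathbb Z$. In both cases $P_0(x)\ge1$.

If $x_8=\pm1$, then one of $x_1,x_2$ and one of $x_4,x_5$ lie in $\frac12+\mathbb Z$. Also $x_3,x_6,x_7$ are odd multiples of $1/4$. Hence $P_0(x)\ge\frac12+\frac3{16}+\frac5{16}=1$.

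If $|x_8|\ge2$, then $P_0(x)\ge5/4$. ∎

**5.4. Lemma.** *Let $P$ be any quadratic form that has minimum $1$ on $L\smallsetminus\{0\}$ and takes the value $1$ on $R$. Then, for all choices of signs,*
$$P\bigl(\tfrac12(\pm e_1\pm\dots\pm e_6)\bigr)\ge5/4 .$$

*Proof.* If a quadratic form is constant on all the sums $\sum\pm y_i$, then the $y_i$ are pairwise orthogonal for it. By (4), the vectors $e_1,e_2,e_3,e_7$ are pairwise orthogonal for $P$, and so are $e_4,e_5,e_6,e_7$. By (5), the vectors $e_i,e_j,c_{ij}$ are pairwise orthogonal for $i\in\{1,2\}$ and $j\in\{4,5\}$.

For $i\in\{1,2\}$, it follows that $e_i$ is orthogonal to $c_{i4}-c_{i5}=\frac12(e_6\mp e_7)$, and hence to $e_6$. For $j\in\{4,5\}$, the vector $e_j$ is orthogonal to $c_{1j}-c_{2j}=\frac12(e_3\mp e_7)$, and hence to $e_3$.

So among $e_1,\dots,e_6$, only the pair $e_3,e_6$ can fail to be orthogonal. Since $P(e_3\pm e_6)\ge1$, we have $|P(e_3,e_6)|\le1/2$. The value in question is $\frac32\pm\frac12P(e_3,e_6)$, which is at least $5/4$. ∎

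*Proof of Theorem 5.1(3).* Identify $\mathbb Z^n$ with $L\oplus\mathbb Ze_9\oplus\dots\oplus\mathbb Ze_n$. Apply §2.4 and Lemma 5.3 to the form $P_0+x_9^2+\dots+x_n^2$. We obtain a perfect form $P$ whose minimal vectors include $R$ and $e_9,\dots,e_n$. Put
$$\mathbf v=[e_1,\dots,e_6,\,a,\,z,\,e_9,\dots,e_n].$$
All entries of $\mathbf v$ are vertices of $\sigma(P)$, so $b(\mathbf v)\in\sigma(P)$.

The lattice spanned by $\mathbf v$ contains $e_7=2a-e_1-e_2-e_3$. The whole lattice is obtained from it by adjoining
$$a+a'-e_7=\tfrac12(e_1+\dots+e_6).$$
Hence $\|\mathbf v\|=2$, and the reducing points for $\mathbf v$ are exactly the vectors $\frac12(\pm e_1\pm\dots\pm e_6)$. By Lemma 5.4, none of them is a vertex of $\sigma(P)$. ∎
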